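# A short proof that threshold cellular automata are testable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakar and Ron proved that evolution under any elementary cellular automaton satisfying six conditions, and under any threshold rule, can be tested non-adaptively, with one-sided error, using $O(1/\varepsilon^4)$ queries. We give a short, self-contained proof. It uses only the first four conditions and improves the bound to $O(1/\varepsilon^3)$. Instead of reconstructing the initial configuration, we repair an early row of the input locally and restart the automaton from that row.

## 1. Introduction

A *configuration* on a ring of size $n$ is an $n$-periodic function $x:\mathbb Z\to\{0,1\}$. A rule $\rho:\{0,1\}^3\to\{0,1\}$ acts on configurations by
$$(\rho x)(i)=\rho\big(x(i-1),x(i),x(i+1)\big).$$
It is a *threshold rule* if it is the indicator of $x_1+x_2+x_3\ge b$ for some $b\in\{0,1,2,3\}$, or the complement of that indicator.

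An *environment* is a sequence $E=(E_0,\dots,E_{m-1})$ of configurations, called its rows. It is *legal* if $E_t=\rho^tE_0$ for all $t$. It is *$\varepsilon$-far* if it differs from every legal environment on more than $\varepsilon mn$ of the pairs $(t,i)\in\{0,\dots,m-1\}\times\mathbb Z_n$.

A *one-sided tester* is given $m$, $n$ and $\varepsilon\in(0,1)$, and queries bits $E_t(i)$. It must always accept legal environments, and must reject $\varepsilon$-far ones with probability at least $2/3$. The model also requires queries to be made in order of time. A non-adaptive tester meets this requirement by sorting its queries.

### Previous results

Goldreich and Ron [1] introduced the model. Nakar and Ron [2, Theorems 1 and 2] gave non-adaptive one-sided testers with $O(1/\varepsilon^4)$ queries for every rule satisfying their Conditions 1–6, and for every threshold rule. Under the same conditions they also obtained the bound $O(\lceil n/m\rceil/\varepsilon^2)$. I know of no later simplification or improvement of these theorems.

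Modanese and Yoshida [3] studied the OR rule on general graphs. Their bound for minor-free graphs is better on short rings, but it grows with $n/m$ and does not cover majority.

### What is new

**Theorem 1.** Every rule satisfying Conditions 1–4 of [2], restated in Section 2, has a non-adaptive one-sided tester with query complexity
$$O\!\left(\frac1\varepsilon+\frac1{\varepsilon^2}\min\Big\{\frac1\varepsilon,\frac nm\Big\}\right),$$
and in particular $O(1/\varepsilon^3)$, for all $m$ and $n$.

**Theorem 2.** The same conclusion holds for every threshold rule.

These statements imply both query bounds of [2]. Like the theorems there, they concern queries and not running time.

The main contribution is the proof. To show that an environment passing their test is nearly legal, Nakar and Ron predict backwards from an early row to time 0. They then use Conditions 5 and 6 to place suitable patterns in the reconstructed row. They also need a completeness analysis, two separate "homogeneous" cases, and a reduction for $m\ll n$.

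We take a repaired copy of an early row, row $\Delta$, as the *initial* configuration. This puts the clock off by $\Delta$ steps, which costs little. Each column of a legal environment is 2-periodic before and after a single transition, so an even time shift by $\Delta$ changes only $O(\Delta)$ of its entries. Since every configuration is allowed at time 0, the repaired row need not have a past. It can therefore be repaired one short segment at a time, and all the steps just listed become unnecessary.

We keep from [2] the notion of a final location, the use of a grid in one early row together with a second reference row, and the idea of discarding a small set of uncertain pairs. We also use the standard device of rejecting only when no legal input explains the answers. No result of [2] is used.

## 2. The hypotheses

Fix a constant $k\ge0$ and a set $\mathcal F\subseteq\{0,1\}^{2k+1}$. The *pattern* of $x$ at $i$ is
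$$x[i]=(x(i-k),\dots,x(i+k)).$$
Location $i$ is *final in $x$* if $x[i]\in\mathcal F$. Equations between bits are read modulo 2.

We assume that there are bits $\alpha,\beta$ and a function $h$ such that the following hold for every configuration $x$, location $i$ and time $1\le t<m$.

* **(A)** Location $i$ is final in $\rho^tx$ if and only if some location within distance $t$ of $i$ is final in $x$.
* **(B)** If $u$ is the unique final location of $x$ nearest to $i$, and $|i-u|\le t$, then
$$(\rho^tx)(i)=x(u)+\alpha t+\beta(i-u).$$
* **(C)** If no location within distance $t$ of $i$ is final in $x$, and $|i-j|\le t$, then
$$(\rho^tx)(i)=h\big(x[j],\ t\bmod 2,\ i-j\big).$$

These follow directly from Conditions 1–4 of [2].

Conditions 1 and 2 say that a final location stays final, and that a non-final location becomes final exactly when it has a final neighbour. Induction gives (A).

Condition 3 is (B) with distances measured on the ring. Its prediction function, "the XOR of its first argument and a subset of the other two", determines $\alpha$ and $\beta$. A unique nearest final location in $\mathbb Z$ projects to a unique nearest one on the ring, at the same distance, so (B) follows.

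Condition 4 says that, in the situation of (C), the whole pattern $(\rho^tx)[i]$ is a function of $x[j]$, $t\bmod 2$ and $(i-j)\bmod n$. Its middle bit gives (C). Condition 4 also asks that this function be invertible in its first argument, which we do not need.

We prove Theorem 1 from (A)–(C) alone.

## 3. The tester

Set
$$K=\lceil 22/\varepsilon\rceil,\qquad \Delta=\text{the largest even integer at most } m/K^2,\qquad T=K\Delta .$$
Thus $T$ is even and $T\le m/K$.

If $\Delta\le2k$, then $m=O(1/\varepsilon^2)$ and we use the *direct test*: compare $E_t(i)$ with $(\rho^tE_0)(i)$ at $\lceil 2/\varepsilon\rceil$ uniformly random pairs. A legal environment passes every comparison, and an $\varepsilon$-far one fails each with probability more than $\varepsilon$. The test makes $O(1/\varepsilon+\min\{m/\varepsilon,n\})$ queries, which is within the claimed bound. From now on assume $\Delta>2k$, so that $m/\Delta\le 2K^2$.

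A *grid point* is an integer whose remainder modulo $n$, taken in $\{0,\dots,n-1\}$, is a multiple of $\Delta$. A *segment* is an interval $[g,g']$ between consecutive grid points, so $g'-g\le\Delta$.

> **Tester.** Choose $\lceil4/\varepsilon\rceil$ pairs $(t,i)$ independently and uniformly. For each pair, query
>
> * the bit $E_t(i)$,
> * the pattern $E_T[i]$, and
> * the patterns $E_\Delta[g]$ at all grid points $g$ with $|g-i|\le2m$.
>
> The pair *passes* if some legal environment gives the same answers to these queries. Accept if every chosen pair passes.

The tester is non-adaptive, and by definition it accepts every legal environment. Modulo $n$, each pair involves $O(m/\Delta)=O(K^2)$ grid points, and there are only $\lceil n/\Delta\rceil=O(1+K^2n/m)$ grid points in all. This gives the query bound. It remains to prove the following.

**Proposition.** For every environment $E$ there is a configuration $z$ such that $E_t(i)=(\rho^tz)(i)$ for all but at most $\varepsilon mn/2$ of the passing pairs.

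Indeed, an $\varepsilon$-far environment differs from $(\rho^tz)_{t<m}$ on more than $\varepsilon mn$ pairs. By the Proposition, more than $\varepsilon mn/2$ pairs fail. The tester then accepts with probability at most $(1-\varepsilon/2)^{4/\varepsilon}\le e^{-2}<1/3$.

## 4. Proof of the Proposition

The *colour* of location $i$ in $x$ is the bit $x(i)+\beta i$. In these terms, (B) says that the colour of $i$ in $\rho^tx$ is the colour of $u$ in $x$, plus $\alpha t$.

A segment is *clean in $x$* if each of its final locations has the same colour as some final endpoint of the segment. In particular, a clean segment with no final endpoint contains no final location. Whether $[g,g']$ is clean depends only on the bits in $[g-k,g'+k]$.

**Lemma.** If $Y$ is legal, then every segment with an endpoint that is non-final in $Y_\Delta$ is clean in $Y_\Delta$.

*Proof.* Let the segment be $[g,g']$, and say $g'$ is non-final; the other case is the mirror image. Let $j\in[g,g']$ be final in $Y_\Delta$. By (A), the row $Y_0$ has a final location within distance $\Delta$ of $j$, but none in $[g'-\Delta,g'+\Delta]\supseteq[g,g'+\Delta]$. So the last final location $u<g$ of $Y_0$ is within distance $\Delta$ of both $g$ and $j$, and it is the unique nearest final location for both. By (A) and (B), $g$ is final in $Y_\Delta$ and has the same colour there as $j$. ∎

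### The configuration $z$

An *anchor* is a grid point that is final in $E_\Delta$. A *gap* is an interval $[a,b]$ between consecutive anchors, and it is *long* if $b-a>T$. If there are no anchors, we regard $\mathbb Z$ as one long gap, with $a=-\infty$ and $b=\infty$.

Obtain $z$ from $E_\Delta$ in two steps.

1. For each segment $[g,g']$ that can be made clean by changing only bits in the open interval $(g+k,g'-k)$, make such a change (possibly the empty one).
2. At every location at distance more than $k$ from all long gaps, replace the current bit by the bit of $E_T$.

In Step 1, a change in one segment affects no pattern at a grid point or in another segment. The segments can therefore be treated independently. A shift by $n$ adds a constant to all colours, so we can make the same choices in every period, and $z$ is $n$-periodic. Step 2 changes no pattern at a location in a long gap.

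### Exceptional pairs

Let $d(i)$ be the distance from $i$ to the nearest anchor, or $\infty$ if there is none. Call $(t,i)$ *exceptional* if

* $t\le T$ or $|t-d(i)|\le\Delta$, or
* $i$ is within distance $\Delta$ of an endpoint or the midpoint of a finite long gap.

The first item covers at most $T+2\Delta+2\le2T\le2m/K$ times in each column. There are at most $n/T$ finite long gaps per period, so the second item covers at most $3(2\Delta+1)n/T\le9n/K$ columns. Hence at most $11mn/K\le\varepsilon mn/2$ pairs are exceptional.

### All other passing pairs agree with $z$

Fix a passing pair $(t,i)$ that is not exceptional, and put $d=d(i)$. Let $Y$ be a legal environment that agrees with $E$ on the queries for this pair. Since $Y_t(i)=E_t(i)$, it suffices to show that $(\rho^tz)(i)=Y_t(i)$.

**Case 1: $i$ lies in no long gap.** Then $d\le T/2\le T-\Delta$. An anchor nearest to $i$ was queried, so it is final in $Y_\Delta$. By (A), $i$ is final in $Y_T$.

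The pair is not exceptional, so $i$ is at distance more than $\Delta>2k$ from all long gaps. Step 2 therefore gives $z[i]=E_T[i]=Y_T[i]$. Apply (B) with $u=i$ to both $z$ and $Y_T$. As $T$ is even,
$$(\rho^tz)(i)=z(i)+\alpha t=Y_T(i)+\alpha(t-T)=Y_t(i).$$

**Case 2: $i$ lies in a long gap $[a,b]$.** Call a segment *visible* if it is contained in $[a,b]\cap[i-2m,i+2m]$. We claim:

> $(\ast)$ In both $Y_\Delta$ and $z$, every visible segment is clean and has the same endpoint patterns as in $E_\Delta$.

Let $[g,g']$ be visible. Its endpoint patterns are as claimed in $Y_\Delta$ because they were queried, and in $z$ by construction. Since $b-a>\Delta$, one endpoint is not an anchor, so the Lemma shows that the segment is clean in $Y_\Delta$. Copying $Y_\Delta$ onto $(g+k,g'-k)$ would make $E_\Delta$ agree with $Y_\Delta$ on all of $[g-k,g'+k]$. Thus Step 1 was able to make the segment clean, and Step 2 kept it clean. This proves $(\ast)$.

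Now let $(w,s)$ be either $(z,t)$ or $(Y_\Delta,t-\Delta)$. For both choices, $\Delta\le s\le t$ and $s\equiv t\pmod 2$. We show that $(\rho^sw)(i)$ is the same for both, which is the required equality. As the pair is not exceptional, there are two possibilities.

*Case 2a: $t<d-\Delta$.* Every segment meeting $[i-t,i+t]$ lies within distance $t+\Delta<\min\{d,2m\}$ of $i$. It is therefore visible and contains no anchor. By $(\ast)$, it contains no final location of $w$. Fix an endpoint $g$ of a segment containing $i$. Then $|i-g|\le\Delta\le s$, and (C) gives
$$(\rho^sw)(i)=h\big(E_\Delta[g],\ t\bmod2,\ i-g\big).$$

*Case 2b: $t>d+\Delta$.* Here the gap is finite and $d<s$. Say $d=i-a$; the case $d=b-i$ is the mirror image. Since $i$ is more than $\Delta$ away from both $a$ and the midpoint of the gap,
$$a+\Delta<i\qquad\text{and}\qquad i+d+\Delta<b.$$
Cover $[i-d,i+d]=[a,i+d]$ by consecutive segments, starting at $a$. They lie in $[a,i+d+\Delta]$, so they are visible, and $a$ is the only anchor among their endpoints.

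By $(\ast)$, every final location of $w$ in $[i-d,i+d]$ lies in the first segment, hence to the left of $i$, and has the colour of $a$. There is at least one such location, namely $a$. The last of them is the unique final location of $w$ nearest to $i$, and its distance from $i$ is at most $d<s$. So (B) gives
$$(\rho^sw)(i)=E_\Delta(a)+\alpha t+\beta(i-a).$$

In each subcase the value does not depend on the choice of $(w,s)$. This proves the Proposition and Theorem 1. ∎

## 5. Threshold rules: proof of Theorem 2

The threshold rules are OR, AND, majority, minority, NOR, NAND and the two constants. We verify (A)–(C) for the first four and use the direct test for the rest.

**OR and AND.** For OR, $(\rho^tx)(i)=1$ exactly when $x$ has a 1 within distance $t$ of $i$. So (A)–(C) hold with $k=0$, $\mathcal F=\{1\}$, $\alpha=\beta=0$ and $h=0$. For AND, exchange the two states.

**Majority.** Take $k=1$, and let a location be final if it equals at least one of its neighbours. Two equal neighbours both keep their values, so a final location keeps its value and stays final. A non-final location flips to the common value of its neighbours. It thus becomes final exactly when one of them does not flip, that is, when one of them is final. This gives (A).

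Let $D\le\infty$ be the distance from $i$ to the nearest final location of $x$. Location $i$ flips in exactly the first $D$ steps, so
$$(\rho^tx)(i)=x(i)+\min\{t,D\}.$$
Every location at distance less than $D$ from $i$ differs from both its neighbours in $x$. Hence $x(i)=x(j)+(i-j)$ whenever $|i-j|\le D$. In the situation of (B), these two equations give $(\rho^tx)(i)=x(u)$, so we take $\alpha=\beta=0$. In the situation of (C), they give $(\rho^tx)(i)=x(j)+(i-j)+t$, which has the required form.

**Minority.** Majority commutes with complementation, so $\mathrm{MIN}^tx=\mathrm{MAJ}^tx+t$. Complementation preserves finality. Hence (A)–(C) hold with the same $\mathcal F$, with $\alpha=1$ and $\beta=0$, and with the value $x(j)+(i-j)$ in (C).

**NOR, NAND and the constants.** These rules satisfy $\rho^3=\rho$. This is clear for the constants. For NOR, identify a configuration with its set $S$ of ones, so that $\rho S$ is the set of locations at distance at least 2 from $S$. The map $\rho$ reverses inclusion, and $S\subseteq\rho^2S$. Applying $\rho$ to this inclusion gives $\rho^3S\subseteq\rho S$, and substituting $\rho S$ for $S$ gives the reverse. For NAND, exchange the two states.

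For these four rules, then, $(\rho^tE_0)(i)$ depends only on the five bits $E_0(i-2),\dots,E_0(i+2)$. The direct test of Section 3 therefore needs only $O(1/\varepsilon)$ queries, for every $m$. ∎

**Remark.** Theorem 1 also covers the two non-threshold rules treated in [2]. For "flip if homogeneous", call a location final if it differs from at least one neighbour. The majority argument, with "equal" and "different" exchanged, gives (A)–(C) with $\alpha=0$ and $\beta=1$. Complementing the output, as for minority, gives "flip unless homogeneous" with $\alpha=\beta=1$.
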